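# Complete revival of the $O_G$ interference in three-jet production

Claude

*Autonomous unpublished manuscript*

## Abstract

The interference between QCD and the SMEFT operator $O_G$ changes sign over the three-jet phase space and almost cancels in the total rate. The best simple observable known for it, the transverse sphericity, recovers 83% of the measurable cross section. The remainder has so far required a numerical matrix-element calculation for each event. Here all the colour, helicity and flavour sums are carried out analytically at tree level. Each initial state gives the same trigonometric polynomial in the jet rapidities and azimuths, plus a short explicit correction. This yields a closed-form observable whose two-bin asymmetry equals 100% of the measurable cross section, for any cuts. Its imaginary part does the same for the CP-odd operator $O_{\widetilde G}$, to which the sphericity is blind. We also show that no function of the transverse momenta alone can reach full efficiency. For jets well separated in rapidity, the sign of the interference is fixed by a single azimuthal angle, outside a band that we bound for arbitrary parton densities.

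## Introduction

A dimension-6 operator is best constrained through its interference with the SM. This term is sensitive to the sign of the Wilson coefficient and, unlike the squared one, is of lower order than the dimension-8 effects. When it is hidden by a cancellation, one needs an observable that separates its positive and negative parts.

Refs. [1,2] introduced a benchmark for such observables, the measurable cross section, and searched numerically for simple variables that approach it. In this work the search is solved exactly for their main example, $O_G$ in three-jet production.

Section 1 states the problem and reviews earlier results. Section 2 introduces the variables, and Section 3 gives the cross section and the observable. The derivation is in Section 4. Section 5 discusses how much can be achieved without knowing the parton distribution functions (PDFs).

## 1. The $O_G$ interference and its measurable part

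We add $(C_GO_G+C_{\widetilde G}O_{\widetilde G})/\Lambda^2$ to the QCD Lagrangian, where

$$
O_G=g_sf^{abc}G^{a,\nu}_\mu G^{b,\rho}_\nu G^{c,\mu}_\rho,\qquad
G^a_{\mu\nu}=\partial_\mu G^a_\nu-\partial_\nu G^a_\mu+g_sf^{abc}G^b_\mu G^c_\nu . \tag{1}
$$

The metric is $(+,-,-,-)$. In $O_{\widetilde G}$ one field strength is replaced by its dual, and we write $\mathcal C=(C_G+iC_{\widetilde G})/\Lambda^2$. There are $N$ colours and $n_f$ massless flavours, with $\nu=n_f/N$. As in the three-jet study of [1], we work at LO parton level without electroweak contributions.

Let $d\sigma^{1/\Lambda^2}$ be the linear term at fixed jet momenta, summed over everything that is not observed. The measurable cross section is

$$
\sigma^{|\rm meas|}=\int\big|d\sigma^{1/\Lambda^2}\big| . \tag{2}
$$

The asymmetry of an observable is the sum of the moduli of its bin contents. It cannot exceed (2), and the ratio of the two is the efficiency.

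The tree-level interference vanishes for dijets [3,5], and the strongest limits from jet spectra [6–9] rely on higher powers of $C_G$. Dixon and Shadmi [4] showed that the linear term survives for three jets. They obtained the five-parton helicity amplitudes, noticed that the parton energies cancel in the interference, and proposed an azimuthal observable for nearly collinear jets. They performed the helicity sum of the two-quark processes numerically. Their proposal was revisited for the LHC in [7].

The highest efficiency we know of for an explicit variable is that of [1]. For $p_T^j>200$ GeV, $C_G=1$ and $\Lambda=5$ TeV, the transverse sphericity $Sph_T$ gives an asymmetry of 7.31 pb, against $\sigma^{|\rm meas|}=8.77$ pb.

## 2. Some useful variables for three-jet events

We order the jets in rapidity, $y_1<y_2<y_3$, and assign to each the complex number

$$
z_k=e^{y_k+i\phi_k}.
$$

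This is the usual coordinate on the celestial sphere [10], and the two beams sit at $0$ and $\infty$. We write $z_{ij}=z_i-z_j$, and similarly $y_{ij}$ and $\phi_{ij}$. In a sum over $k$, the labels $i,j$ denote the other two jets.

Let $e_1,e_2,e_3$ be the elementary symmetric polynomials of the $z_k$, and let $V=z_{12}z_{23}z_{31}$. Our two basic variables are

$$
u=\frac{e_1e_2}{e_3}=\sum_kz_k\sum_l\frac1{z_l},\qquad D=\frac{V^2}{e_3^2}. \tag{3}
$$

From them we build $R=(u-7)(u-9)$ and

$$
J_0=9D+7u^2-86u+219,\qquad K=\frac{(u-1)(u-9)^2}{D},\qquad B=\frac{R^2}{D}-(u+15)(u-7). \tag{4}
$$

One more function distinguishes the two beams:

$$
P=\sum_k\frac{(z_k-z_i-z_j)^2\,\big(2z_iz_j-z_kz_i-z_kz_j\big)}{z_k^2\,z_{ij}^2},\qquad \bar P(z)=P(1/z). \tag{5}
$$

Expanding $J_0$ in monomials gives

$$
\begin{aligned}
\mathrm{Re}\,J_0={}&32\sum_{i<j}\cosh2y_{ij}\cos2\phi_{ij}-8\sum_k\cosh(y_{ki}+y_{kj})\cos(\phi_{ki}+\phi_{kj})\\
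&-24\sum_{i<j}\cosh y_{ij}\cos\phi_{ij}+12 .
\end{aligned} \tag{6}
$$

For $\mathrm{Im}\,J_0$, each product $\cosh\cdot\cos$ becomes $\sinh\cdot\sin$ and the constant is dropped.

The variable $u$ extends the sphericity to jets at different rapidities. With the linearised definition of [1],

$$
1-Sph_T=\frac{\big|\sum_kp_{T,k}\,e^{2i\phi_k}\big|}{\sum_kp_{T,k}} .
$$

Set all $y_k=0$. Each $z_k$ obeys $z_k^2-e_1z_k+e_2-e_3/z_k=0$, and momentum conservation reads $\sum_kp_{T,k}z_k^{\pm1}=0$. It follows that $\sum_kp_{T,k}z_k^2=-e_2\sum_kp_{T,k}$. On the unit circle $e_2/e_3=e_1^*$, so

$$
u\big|_{y_1=y_2=y_3}=(1-Sph_T)^2 . \tag{7}
$$

## 3. An observable with full efficiency

The momentum fractions are $x_\pm=\sum_kp_{T,k}e^{\pm y_k}/\sqrt s$, and $\hat s=x_+x_-s$. Parton $a$ comes from the beam at $z=0$ and carries $x_-$, while parton $b$ carries $x_+$. We weight the PDFs with the colour Casimirs, $F_a(x)=C_a\,xf_a(x)$, where $C_g=N$ and $C_q=(N^2-1)/2N$.

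The main result is

$$
\boxed{\;
\begin{aligned}
d\sigma^{1/\Lambda^2}&=-\frac{3N\alpha_s^3}{2\pi^2(N^2-1)\,\hat s^2}\;\mathrm{Re}\big(\mathcal C\,\mathcal J\big)\;dy_1\,dy_2\,dy_3\,d^2p_{T,1}\,d^2p_{T,2},\\
\mathcal J&=\sum_{a,b}F_a(x_-)\,F_b(x_+)\,J_{ab},
\end{aligned}\;} \tag{8}
$$

with the functions $J_{ab}$ of Table 1. No kinematic or colour approximation is made. The sign of the Levi-Civita tensor, which only affects the sign of $C_{\widetilde G}$, is chosen so that (8) holds as written.

**Table 1.** The channel functions, summed over all final states. Charge-conjugate initial states have the same function, and $q'$ is a flavour different from $q$.

| $ab$ | $J_{ab}$ |
|---|---|
| $qq'$, $q\bar q'$ | $J_0$ |
| $qq$ | $J_0+8(u-9)/N$ |
| $q\bar q$ | $J_0-3N(u-5)-(n_f+4/N)(u+3)-(N-n_f)K$ |
| $qg$ | $J_0-2(u-15)+2(u-9)/N^2+2(1-\nu)P$ |
| $gq$ | $J_0-2(u-15)+2(u-9)/N^2+2(1-\nu)\bar P$ |
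| $gg$ | $J_0-2(u-27)+2\nu(u+3)/N^2+(1-\nu)B$ |

The common term $J_0$ multiplies the effective PDF $\sum_aF_a$ of Combridge and Maxwell [11]. The table gives the exact remainder.

The prefactor in (8) never changes sign. Therefore, for any cuts that regulate the collinear and soft regions,

$$
\big|\sigma^{1/\Lambda^2}(\mathrm{Re}\,\mathcal J>0)\big|+\big|\sigma^{1/\Lambda^2}(\mathrm{Re}\,\mathcal J<0)\big|=\sigma^{|\rm meas|}\qquad(C_{\widetilde G}=0). \tag{9}
$$

**Two bins in $\mathrm{Re}\,\mathcal J$ revive 100% of the measurable $O_G$ interference.** In the setup quoted in Section 1, the asymmetry thus rises from 7.31 pb to the value of 8.77 pb that [1] reports for $\sigma^{|\rm meas|}$. For $C_G=0$, Eq. (9) holds for $O_{\widetilde G}$ with $\mathrm{Im}\,\mathcal J$ in place of $\mathrm{Re}\,\mathcal J$.

Only the jet directions and ratios of PDFs are needed. The jet energies affect the sign of $\mathrm{Re}\,\mathcal J$ through those ratios alone.

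Eq. (7) also indicates why $Sph_T$ performs well. At equal rapidities, with $\psi=\arg(e_1^3/e_3)$,

$$
J_0=16u^2+76u-24-72\,u^{3/2}\cos\psi .
$$

If the last term is ignored, $J_{qq'}$ changes sign at $Sph_T\simeq0.45$ and $J_{qq}$ at $Sph_T\simeq0.26$. The value found in [1] for $p_T^j>1$ TeV, 0.35, lies between them. This comparison is only an illustration.

## 4. Derivation of the channel functions

### 4.1 Helicity amplitudes

All momenta are outgoing and $\mathrm{tr}\,T^aT^b=\delta^{ab}$. Five-parton QCD amplitudes have total helicity $\pm1$. The cube of the self-dual field strength only produces total helicity $\ge1$, and its conjugate only $\le-1$ [5]. Each interfering amplitude is then proportional to either $\mathcal C$ or $\mathcal C^*$, and the two sets are related by parity.

We take the amplitudes of total helicity $+1$ from Eqs. (12)–(18) of [4], with the couplings removed. The symbols $\Pi_{[\,]}$ and $\Pi_{\langle\rangle}$ denote the cyclic products of five brackets along the colour ordering.

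For five gluons $i^+j^+k^+l^-m^-$,

$$
A^G=3i\,\frac{[ij]^2[jk]^2[ki]^2}{\Pi_{[\,]}},\qquad A^{SM}=i\,\frac{\langle lm\rangle^4}{\Pi_{\langle\rangle}}. \tag{10}
$$

For a quark pair and gluons $i^+j^+k^-$, take the cyclic order to be $\bar q$, $q$, gluons, with $i$ before $j$. Then

$$
\begin{aligned}
q^+:&\quad A^G=-3i\,\frac{[ij]^2[qi]^2[jq][\bar qj]}{\Pi_{[\,]}},&A^{SM}&=-i\,\frac{\langle qk\rangle\langle\bar qk\rangle^3}{\Pi_{\langle\rangle}},\\
q^-:&\quad A^G=3i\,\frac{[ij]^2[\bar qj]^2[i\bar q][qi]}{\Pi_{[\,]}},&A^{SM}&=i\,\frac{\langle\bar qk\rangle\langle qk\rangle^3}{\Pi_{\langle\rangle}}.
\end{aligned} \tag{11}
$$

For two quark lines $(1^+\bar2^-)$ and $(3^+\bar4^-)$ of different flavour, and a gluon $5^+$,

$$
\begin{aligned}
A^G&=-3i\,\frac{[13][15][35]}{[21][43]}\,(c_1-c_2),\\
A^{SM}&=i\,\frac{\langle24\rangle^2}{\langle21\rangle\langle43\rangle}\Big(c_1S_{32}+c_2S_{14}-\frac{c_3S_{34}+c_4S_{12}}N\Big).
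\end{aligned} \tag{12}
$$

Here $S_{mn}=\langle mn\rangle/(\langle m5\rangle\langle n5\rangle)$. The colour structures are $c_1=\delta_{14}T_{32}$, $c_2=\delta_{32}T_{14}$, $c_3=\delta_{12}T_{34}$ and $c_4=\delta_{34}T_{12}$. Reversing the helicity of a line exchanges its two labels in the prefactors.

The overall sign of $A^G$ in each class is fixed independently in Section 4.5. In (12) it is opposite to the sign we read in Eq. (17) of the arXiv text of [4]. We have not seen the erratum to that paper and claim no priority on this point.

Complex conjugation sends $\langle mn\rangle$ to $[nm]$, and it produces one factor $-1$ in the amplitude for each incoming fermion. Every product $A^G(A^{SM})^*$ thus contains square brackets only, with degree zero in each leg. It is a Möbius-invariant rational function of the five $z_m^*$, with real coefficients.

We call $T$ the colour and helicity sum of these products, evaluated with $[mn]\to z_{mn}$. Adding the parity conjugates, the interference is

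$$
\pm\,4g_s^6\,\mathrm{Re}(\mathcal C\,T), \tag{13}
$$

with the minus sign when exactly one fermion is incoming.

### 4.2 A method for the symmetric sums

Every sum needed below is a symmetric rational function $h(z_1,z_2,z_3)$ of degree zero. Its only poles are at $z_i=z_j$, $z_i=0$ and $z_i=\infty$, and they are at most double. With $d=z_{12}^2$ and $p=z_1z_2$, define

$$
r_c=\lim_{z\to(1,1,t)}z_{12}^2\,h,\qquad r_\infty=\lim_{z_3\to\infty}\frac{p^2h}{z_3^2},\qquad r_0=\lim_{z_3\to0}z_3^2\,h .
$$

*Such a function is determined by $r_c$, $r_\infty$, $r_0$ and its values at $(1,\omega,\omega^2)$ and $(1,-1,2)$, where $\omega=e^{2\pi i/3}$.*

To prove this, suppose that all five data vanish, so that $h$ has at most simple poles. Then $Ve_3h$ is an antisymmetric polynomial, and hence divisible by $V$. So $e_3h$ is a symmetric cubic of degree at most two in each variable, which makes it a combination of $e_1e_2$ and $e_3$. Thus $h$ is linear in $u$. The two points have $u=0$ and $u=1$, so $h=0$.

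Table 2 lists the data for the basic functions and for each identity used below. The two sides of each identity give the same entries by direct substitution, which proves it.

**Table 2.** Pole coefficients and values. The sums in rows (a)–(h) are defined in Sections 4.3 and 4.4.

| Function or identity | $r_c$ | $r_\infty$ | $r_0$ | $(1,\omega,\omega^2)$ | $(1,-1,2)$ |
|---|---|---|---|---|---|
| $u^2$ | 0 | $d+4p$ | $d+4p$ | 0 | 1 |
| $D$ | 0 | $d$ | $d$ | $-27$ | 9 |
| $K$ | $8(1+t)^2/t$ | 0 | 0 | 3 | 0 |
| $B$ | $16(1-t+t^2)^2/t^2$ | $4p(d+4p)/d$ | $4p(d+4p)/d$ | $-42$ | 352 |
| $P$ | $2(1-t)(2-t)^2/t^2$ | 0 | $2p(d+4p)/d$ | $-12$ | $223/2$ |
| $\bar P$ | $2(t-1)(2t-1)^2/t$ | $2p(d+4p)/d$ | 0 | $-12$ | $123/2$ |
| (a) $W_1=W_2=3D+R$ | 0 | $4d+4p$ | $4d+4p$ | $-18$ | 75 |
| (b) $L=\tfrac12[3(u-5)+K]$ | $4(1+t)^2/t$ | 0 | 0 | $-6$ | $-6$ |
| (c) $\sum\rho_k=u-15$ | 0 | 0 | 0 | $-15$ | $-14$ |
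| (d) $\sum K_k=2B-3u+9$ | $32(1-t+t^2)^2/t^2$ | $8p(d+4p)/d$ | $8p(d+4p)/d$ | $-75$ | 710 |
| (e) $\sum\rho'_k=-u-3$ | 0 | 0 | 0 | $-3$ | $-4$ |
| (f) $\sum K'_k=2J_0+4P-u+33$ | $8(1-t)(2-t)^2/t^2$ | $32d+56p$ | $32(d+p)^2/d$ | $-63$ | 920 |
| (g) $\sum f^t_{ijk}=J_0/2$ | 0 | $8d+14p$ | $8d+14p$ | $-12$ | $221/2$ |
| (h) $\sum f^s_k=(K-u-3)/4$ | $2(1+t)^2/t$ | 0 | 0 | 0 | $-1$ |

The rows for $K$, $B$, $P$ and $\bar P$ also establish

$$
B=2(P+\bar P)+\tfrac12(K+3u+9). \tag{14}
$$

### 4.3 Colour and helicity sums

We abbreviate $M=N^2-1$.

**Five gluons.** The colour sum is $N^3M$ times the diagonal sum over the 24 orderings (Eq. (19) of [4]). Place two gluons at $0$ and $\infty$. The sum of the ten helicity numerators is $e_3^2W_1$, and the sum of $\Pi^2$ over the 12 unoriented cycles is $e_3^2W_2$, where

$$
\begin{aligned}
e_3^2W_1&=V^2+\sum_kz_{ij}^2\big(z_k^4+z_i^2z_j^2+z_k^2z_{ij}^2\big),\\
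e_3^2W_2&=\sum_{\text{perms}}z_{ij}^2\big(z_i^2z_{jk}^2+z_j^2z_k^2\big).
\end{aligned}
$$

A five-cycle and its complement contain each of the ten pairs once. Hence $\sum_{24}\Pi^{-2}=2W_2/(e_3^2D)$, and row (a) gives

$$
T_5=-6N^3M\,\frac{(3D+R)^2}{D}. \tag{15}
$$

**Two quarks and three gluons.** Place $q$ at $0$ and $\bar q$ at $\infty$. For a gluon ordering $\tau$, define

$$
b_\tau=\frac1{z_{\tau_1}z_{\tau_1\tau_2}z_{\tau_2\tau_3}},\qquad a_\tau=z_{[\tau]}\,b_\tau ,
$$

where $z_{[\tau]}$ is the coordinate of the first positive-helicity gluon. The two lines of (11) add up to $3z_{ij}^2(e_3+z_k^3)\,a_\tau b_{\tau'}$.

The colour sum, Eq. (21) of [4], can be arranged as

$$
M\Big[N^2\sum_\tau a_\tau b_\tau-\sum\tilde a\,\tilde b+(1+N^{-2})\sum_\tau a_\tau\sum_{\tau'}b_{\tau'}\Big].
$$

A tilde denotes the sum over the three positions of one gluon, at fixed order of the other two. The second sum runs over the choice of that gluon and over the two orders.

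Take $k=3$, and set $m_1=z_{23}/V$ and cyclically. Then $b_\tau=m_{\tau_2}/z_{\tau_1}$, and

$$
(a_{123},a_{132},a_{312},a_{213},a_{231},a_{321})=\Big(m_2,\;m_3,\;\frac{z_1m_1}{z_3},\;m_1,\;m_3,\;\frac{z_2m_2}{z_3}\Big).
$$

Since $\sum m_l=\sum z_lm_l=0$, we have $\sum a_\tau=0$, and $\tilde a$ vanishes unless the moving gluon is 3. That case gives $\sum\tilde a\tilde b=(z_1+z_2)/(z_1z_2z_3^2z_{12}^2)$.

Summing over $k$, with $\mu_k=z_k^2+z_iz_j$, we find

$$
T_2=3M\big[N^2L-2(u-3)\big],\qquad
L=\sum_k\frac{\mu_k}{e_3}\left[\frac{z_k^2(z_i+z_j)z_{ij}^2}{z_{ik}^2z_{jk}^2}+\mu_k\Big(\frac{z_i}{z_{ik}^2}+\frac{z_j}{z_{jk}^2}\Big)\right].
$$

By row (b),

$$
T_2=3M\Big[\frac{N^2}2\big(3(u-5)+K\big)-2(u-3)\Big]. \tag{16}
$$

**Four quarks and one gluon.** Place the gluon at $\infty$, and let $\xi=z_{13}+z_{24}=z_{14}+z_{23}$. Each $c_r$ has squared norm $NM$. The pairs $(c_1,c_2)$ and $(c_3,c_4)$ are orthogonal, and the other scalar products equal $M$.

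The configuration (12) then contributes $-3NM\,\xi\,z_{13}z_{24}^2/(z_{12}z_{34})^2$. The four helicity choices add up to

$$
T_4=-3NM\,f(12;34),\qquad f(12;34)=\frac{\xi^2\,(z_{13}z_{24}+z_{14}z_{23})}{z_{12}^2z_{34}^2}. \tag{17}
$$

For identical flavours we subtract the amplitudes with $2\leftrightarrow4$, which exchanges $(c_1,c_2)$ with $(c_3,c_4)$. Cross terms arise only when 1 and 3 have the same helicity. For $1^+3^+$ they equal

$$
3M\,\frac{z_{13}z_{24}^2\,(\xi+z_{12}-z_{34})}{z_{12}z_{34}z_{14}z_{23}},\qquad\text{with}\quad\xi+z_{12}-z_{34}=2z_{13}.
$$

The choice $1^-3^-$ gives the same value. So, in addition to the two direct terms, identical quarks contribute

$$
T_x=12M\,\chi,\qquad\chi=\frac{z_{13}^2z_{24}^2}{z_{12}z_{34}z_{14}z_{23}}. \tag{18}
$$

### 4.4 Sum over the flavours

From now on the beams are at $0$ and $\infty$, and $1,2,3$ label the jets again. Because the jets are ordered, each distinct assignment of flavours to them is counted once.

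To use (16), we move the quark pair to $0$ and $\infty$. If it sits at the jets $i,j$, the map is $z\to(z-z_i)/(z-z_j)$. It turns $u-9$ and $K$ into

$$
\rho_k=\frac{z_{ij}^2\,n_k}{z_iz_jz_{ik}z_{jk}},\qquad K_k=\frac{(\rho_k+8)\,n_k^2}{z_k^2z_{ij}^2},\qquad n_k=2z_k^2+2z_iz_j-z_k(z_i+z_j).
$$

If it sits at $0$ and $z_k$, the map $z\to1-z_k/z$ gives

$$
\rho'_k=\frac{z_k^2\,n'_k}{z_iz_jz_{ik}z_{jk}},\qquad K'_k=\frac{(\rho'_k+8)\,n_k'^2}{z_k^2z_{ij}^2},\qquad n'_k=2z_{ij}^2+2z_iz_j-z_k(z_i+z_j).
$$

In (17), if the gluon is the beam at $\infty$, then $f(0k;ij)$ is the $k$-th term of $P$. If the gluon is jet $k$, the map $z\to1/(z-z_k)$ gives

$$
\begin{aligned}
f^t_{ijk}&\equiv f(0i;\infty j)=\frac{(z_k^2-2z_jz_k+z_iz_j)^2(z_i-2z_j)}{z_i^2z_kz_{ik}z_{jk}},\\
f^s_k&\equiv f(0\infty;ij)=\frac{(z_k^2-z_iz_j)^2(z_i+z_j)}{z_kz_{ij}^2z_{ik}z_{jk}}.
\end{aligned}
$$

The sum in row (g) runs over the six permutations.

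The sums of $\chi$ for the initial states $qq$, $q\bar q$ and $qg$ are, respectively,

$$
-\sum_k\frac{z_{ij}^2}{z_iz_j}=9-u,\qquad-\sum_{i\ne j}\frac{z_j^2}{z_iz_{ij}}=u,\qquad\sum_k\frac{z_k^3z_{ij}^3}{e_3V}=3 .
$$

The last equality follows from $\sum_kz_kz_{ij}=0$, with $(i,j,k)$ cyclic.

Let $I_{ab}$ be the sum of $T$ over the final states, including the sign in (13). A newly created quark pair has $2n_f$ assignments of flavour and orientation. Rows (c)–(h) then give

$$
\begin{aligned}
I_{qq'}&=-\tfrac32NM\,J_0,\\
I_{qq}&=I_{qq'}+12M(9-u),\\
I_{q\bar q}&=I_{qq'}+T_2-\tfrac32n_fNM\,(K-u-3)+12Mu,\\
I_{qg}&=-3M\big[N^2(J_0-2u+30+2P)+2(u-15)\big]+6n_fNM\,P-36M,\\
I_{gg}&=T_5+6n_fM\big[N^2B-2(u+3)\big].
\end{aligned} \tag{19}
$$

If $N_a$ is the number of colour states of parton $a$, we define $J_{ab}$ through

$$
\frac{I_{ab}}{N_aN_b}=-\frac{6N}{M}\,C_aC_b\,J_{ab}.
$$

Using $(3D+R)^2/D=J_0+B-2u+54$, Eq. (19) becomes Table 1. The function $J_{gq}$ follows from $z\to1/z$, which leaves $u$ and $D$ unchanged.

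The spin average cancels the factor 4 in (13). The hadronic measure is

$$
\frac{x_-f_a\;x_+f_b}{256\pi^5\hat s^2}\;dy_1\,dy_2\,dy_3\,d^2p_{T,1}\,d^2p_{T,2},
$$

and Eq. (8) follows.

### 4.5 Sign and normalisation

Let $\Delta y=y_3-y_1$ and $\Delta\phi=\phi_3-\phi_1$, and take both rapidity gaps large. Every $J_{ab}$ tends to $16\,e^{2(\Delta y+i\Delta\phi)}$. In the same limit the averaged QCD matrix element squared is $16g_s^6NC_aC_b\,e^{2\Delta y}/(M\,p_{T,2}^2)$ [12]. For $C_{\widetilde G}=0$, Eq. (8) therefore predicts

$$
\frac{d\sigma^{1/\Lambda^2}}{d\sigma^{SM}}\to-6\,\frac{C_G}{\Lambda^2}\,p_{T,2}^2\cos2\Delta\phi \tag{20}
$$

in every channel. We now obtain this directly from the Lagrangian.

For $p_{T,1}\ll p_{T,2}$, one beam emits a quasi-real gluon that is linearly polarised along $\vec p_{T,1}$. This gluon becomes jet 2 by exchanging a gluon of momentum $q$ with the other beam, whose direction is $n$. Call its momentum $k$ and its initial and final polarisations $\epsilon,\epsilon'$, with $n\cdot q=n\cdot\epsilon=n\cdot\epsilon'=0$. With all legs outgoing, the two cubic vertices from (1) add up to

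$$
2ig_sf^{abc}(n\cdot k)\Big\{\epsilon\cdot\epsilon'-\frac{3C_G}{\Lambda^2}\big[q^2\,\epsilon\cdot\epsilon'-2(\epsilon\cdot q)(\epsilon'\cdot q)\big]\Big\}.
$$

In the transverse plane this is proportional to

$$
\delta_{mn}-\frac{3C_G}{\Lambda^2}\big(2q_mq_n-q_T^2\,\delta_{mn}\big).
$$

The correction is traceless, so an insertion on an unpolarised beam gluon drops out. On the polarised gluon it multiplies the rate by $1-6C_Gq_T^2\cos2\Delta\phi/\Lambda^2$, with $q_T\simeq p_{T,2}$. This is Eq. (20).

The leading terms of $J_{gg}$, $J_{qg}$ and $J_{qq'}$ come from (10), (11) and (12), respectively. The calculation therefore fixes the sign and normalisation of all three classes.

There is also an independent check. In Table 1, every pole at $z_i=z_j$ is multiplied by $N-n_f$. This is the known partial cancellation between the azimuthal terms of $g\to gg$ and $g\to q\bar q$ (see [13]). It would fail if the sign of any one class were reversed.

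## 5. Reviving the interference without the PDFs

In this section $N=3$ and $n_f=5$, so that Table 1 and Eq. (14) give

$$
\begin{aligned}
J_{qq}-J_0&=\tfrac83u-24,&J_{q\bar q}-J_0&=2K-\tfrac{46}3u+26,\\
J_{qg}-J_0&=-\tfrac43P-\tfrac{16}9u+28,&J_{gg}-J_0&=-\tfrac43(P+\bar P)-\tfrac13K-\tfrac{71}{27}u+\tfrac{469}9 .
\end{aligned} \tag{21}
$$

The PDFs cannot be removed everywhere. For three jets at equal rapidity and $120^\circ$ apart,

$$
(J_{qq'},J_{qq},J_{q\bar q},J_{qg},J_{gg})=(-24,\,-48,\,8,\,20,\,532/9).
$$

The signs differ, so no single split of the phase space is optimal for all luminosities.

### 5.1 Jets separated in rapidity

*If both rapidity gaps are at least $Y\ge\ln5$, then for any non-negative PDFs*

$$
\mathcal J=16\Big(\sum_{a,b}F_aF_b\Big)\,e^{2(\Delta y+i\Delta\phi)}\,(1+\delta),\qquad|\delta|\le2.2\,e^{-Y}. \tag{22}
$$

To prove it, let $\alpha=z_1/z_2$ and $\beta=z_2/z_3$, and write $\hat h=(\alpha\beta)^2h$ for any function $h$. With $U=(1+\alpha+\alpha\beta)(1+\beta+\alpha\beta)$,

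$$
\hat u=\alpha\beta\,U,\qquad
\hat K=\frac{\alpha\beta(1+\alpha)(1+\beta)(1+\alpha\beta)\,(U-9\alpha\beta)^2}{(1-\alpha)^2(1-\beta)^2(1-\alpha\beta)^2},
$$

$$
\begin{aligned}
\hat P={}&\frac{\beta(1+\beta-\alpha\beta)^2(2-\alpha-\alpha\beta)}{(1-\beta)^2}+\frac{\alpha^2\beta(1-\beta+\alpha\beta)^2(2\alpha-1-\alpha\beta)}{(1-\alpha\beta)^2}\\
&+\frac{\alpha^2\beta(1-\beta-\alpha\beta)^2(2\alpha\beta-1-\alpha)}{(1-\alpha)^2}.
\end{aligned}
$$

The expression for $\bar P$ follows from $\alpha\leftrightarrow\beta$.

For $|\alpha|,|\beta|\le\kappa$, the monomials in (6) give

$$
\Big|\frac{\hat J_0}{16}-1\Big|\le\frac\kappa2+\frac{11}4\kappa^2+\frac32\kappa^3+\frac54\kappa^4+\frac32\kappa^5+\frac{11}4\kappa^6+\frac{\kappa^7}2+\kappa^8 .
$$

At $\kappa=1/5$ this is below 0.225. At the same radius, the triangle inequality applied to each expanded factor gives

$$
|\alpha\beta|^2\le0.0016,\qquad|\hat u|\le0.062,\qquad|\hat K|\le0.44,\qquad|\hat P|,\;|\hat{\bar P}|\le1.13 .
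$$

The differences in (21) for $qq$, $q\bar q$, $qg$ and $gg$, multiplied by $(\alpha\beta)^2$, are then bounded by 0.21, 1.88, 1.67 and 3.41.

Hence $\delta_{ab}=\hat J_{ab}/16-1$ satisfies $|\delta_{ab}|\le0.225+3.41/16<0.44$ for $|\alpha|,|\beta|\le1/5$. It is holomorphic there and vanishes at the origin. The Schwarz lemma, applied on complex lines through the origin, gives $|\delta_{ab}|\le2.2\max(|\alpha|,|\beta|)$. Finally, $\delta$ is a convex combination of the $\delta_{ab}$, which proves (22).

It follows that, for $C_G>0$ and $C_{\widetilde G}=0$,

$$
\mathrm{sign}\,d\sigma^{1/\Lambda^2}=-\,\mathrm{sign}\cos2\Delta\phi\qquad\text{whenever}\quad|\cos2\Delta\phi|>2.2\,e^{-Y}. \tag{23}
$$

On this sample the azimuthal distance between the most forward and most backward jets has an efficiency of exactly 100%, with no PDF input. The same holds for $O_{\widetilde G}$ with $\sin2\Delta\phi$, up to the overall sign. This modulation is the three-jet analogue of the one that restores the diboson interference [14].

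### 5.2 Limits of the transverse observables

The sphericity, the thrust and the ordered jet $p_T$ depend only on the set of transverse momenta. *No observable of this kind can reach full efficiency.*

The transverse momenta form a triangle. If $\theta$ is its angle opposite to the jet that is central in rapidity, then $\cos2\Delta\phi=\cos2\theta$. Consider triangles with angles close to $(30^\circ,75^\circ,75^\circ)$, and rapidities close to $0,\pm1.7$. Such events pass the cut $p_T^j>200$ GeV with $x_\pm\lesssim0.2$ at 13 TeV.

Depending on which jet is central, $\cos2\Delta\phi$ is close to $1/2$ or to $-\sqrt3/2$. Both values exceed 0.44 in modulus, so by (23) the interference takes both signs for the same transverse momenta. These contributions fall in the same bin, and the asymmetry is strictly smaller than $\sigma^{|\rm meas|}$.

For $O_{\widetilde G}$ the loss is complete. The reflection $y_k\to-y_k$ sends $z_k\to1/z_k^*$ and exchanges $x_+$ and $x_-$. In $pp$ collisions it therefore turns $\mathcal J$ into $\mathcal J^*$. With symmetric cuts, every transverse observable has zero efficiency for $O_{\widetilde G}$, whereas $\mathrm{Im}\,\mathcal J$ has 100%.

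## 6. Conclusions and prospects

The linear contribution of $O_G$ and $O_{\widetilde G}$ to three-jet production is given in closed form by Eq. (8) and Table 1. The resulting observable raises the efficiency for $O_G$ from 83% to the upper limit of 100%, and it needs no matrix-element generator. For separated jets, a single azimuthal angle replaces it, with an error bound that holds for all PDFs.

The helicity amplitudes are those of [4], and the benchmark is that of [1,2]. The new results are the summed expressions for all the channels, their common term $J_0$ and its link with the sphericity, the CP-odd extension, and the statements of Section 5.

All of them hold at LO parton level. No events were simulated and no new limit on $C_G/\Lambda^2$ is claimed. The efficiency after NLO, parton-shower and detector effects remains to be determined, and $\mathcal J$ can be evaluated on reconstructed jets for that purpose. Dividing (8) by the QCD cross section also gives the statistically optimal observable in the sense of [15], which would be the natural input for a fit.
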